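\documentclass[12pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,tabularx}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{axiom}{Axiom}
\newtheorem*{definition}{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\smallskip\noindent\textit{#1}}

\title{The Cost of Complexity on Arbitrary Prize Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Under perturbed expected utility, a lottery is worth its expected utility less a cost determined by its probability tree. Dong and Mononen (2026) characterize this model when the prizes form a real interval and preferences are continuous in prizes. We remove both assumptions. On any infinite prize set, weak order, mixture continuity, branch cancellation, and a weak form of monotonicity separate the tree from the prizes. For monetary prizes we find the exact content of their remaining axioms. On an interval, within-tree dominance gives linearity in probabilities up to $1/2$, except at jumps of utility. On any infinite set of monetary prizes, adding common downscaling gives linearity up to the sharp threshold $W/(W+G)$, where $W$ is the width of the utility range and $G$ is its largest gap. Finally, on every set of at least three prizes, we characterize the model by weak order, mixture continuity, and one cancellation axiom of bounded length. On a finite set, the cost of the uniform lottery may be infinite.
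\end{abstract}

\section{Introduction}

The von Neumann--Morgenstern theorem asks nothing of the prizes. They can be sums of money, health states, or items on a menu, because probabilities supply the scale on which utility is measured. This scale is harder to use when complexity matters, since a change in probabilities also changes the complexity of the lottery. Dong and Mononen (2026) measure with prizes instead. They take the prizes to be an open interval and assume that preferences are continuous in them.

Suppose, however, that prizes come in whole dollars. Raising a prize leaves the probability tree intact, but the change is too coarse to produce an indifference. Raising a probability can be done as finely as we like, but it alters the tree, whose cost is unknown. The same difficulty arises on an interval when utility jumps, as it does at an aspiration level (Diecidue and van de Ven, 2008). We ask whether behavior still identifies a \emph{perturbed expected utility} representation
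\[V(P)=\sum_x P(x)u(x)-c(P),\]
where $c(P)$ is determined by the tree of $P$.

Our first result is that the separation of prizes from the tree needs no topology on the prizes. It rests on \emph{branch cancellation}: replacing the prize on a branch shared by two lotteries does not affect their ranking. Under this axiom, each replacement acts on indifference classes. A replacement on a very unlikely branch is a small step, and it commutes with other replacements. Counting such steps produces a scale on which every replacement adds a constant.

We then return to monetary prizes. The main theorem of Dong and Mononen says that within-tree dominance makes the value of a branch linear in probabilities up to $1/2$. We delete prize continuity from that theorem and characterize the preferences that remain. Linearity survives at all but countably many prizes, and at the exceptional prizes the jump in utility bounds the departure from it. Their downscaling axiom removes these exceptions. Without prize continuity, however, it gives linearity only up to a threshold between $1/2$ and $1$, which we compute.

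Two further results deliver the full model. The first strengthens branch cancellation to cover every transfer of probability between two prizes that preserves the tree. It uses neither dominance nor downscaling, but it needs infinitely many prizes. The second cancels several comparisons at once. It holds on every set of three or more prizes and has no monotonicity or richness assumption. Table~\ref{tab} collects the results.

\begin{table}[t]
\centering\footnotesize
\caption{Summary of results. Weak order and mixture continuity are assumed throughout.}\label{tab}
\begin{tabularx}{\textwidth}{@{}lXXl@{}}
\toprule
\textbf{Prizes}&\textbf{Further axioms}&\textbf{Representation}&\textbf{Result}\\
\midrule
Infinite set&Branch cancellation, responsiveness&$\sum_x v(P(x),x)-c(P)$&Theorem~\ref{t:branch}\\[1ex]
Open interval&Branch cancellation, within-tree dominance&$v(p,x)=pu(x)$ if $p\le\frac12$ and $u$ is continuous at $x$&Theorem~\ref{t:fosd}\\[1ex]
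Infinite subset of $\R$&The same, and downscaling&$v(p,x)=pu(x)$ if $p\le W/(W+G)$&Theorem~\ref{t:down}\\[1ex]
Infinite set&Transfer cancellation, responsiveness&$\sum_xP(x)u(x)-c(P)$&Theorem~\ref{t:transfer}\\[1ex]
At least three&Balanced cancellation&$\sum_xP(x)u(x)-c(P)$&Theorem~\ref{t:all}\\
\bottomrule
\end{tabularx}
\end{table}

Section~\ref{s:lit} reviews earlier work and Section~\ref{s:set} fixes notation. Section~\ref{s:branch} studies branch cancellation, and Section~\ref{s:peu} characterizes perturbed expected utility. Section~\ref{s:ex} gives examples and Section~\ref{s:con} concludes. The appendix contains the proofs.

\subsection{Related Literature}\label{s:lit}

The closest paper is Dong and Mononen (2026), from which we take the model and Axioms 1--3, 5, and 6 below. Our Theorem~\ref{t:branch}, Theorem~\ref{t:fosd}, and Corollary~\ref{c:threshold} contain their Proposition 3, Theorem 1, and Proposition 2, respectively. Their additive representation comes from Mononen (2026a) and relies on continuous variation of prizes. We construct it by a different argument. In proving Theorem~\ref{t:fosd} we reuse two of their devices, the splitting of a branch over nearby prizes and the truncation of a branch with probability above $1/2$.

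Cancellation of common branches appears in Kahneman and Tversky (1979). Particular complexity costs are axiomatized by Puri (2025), Mononen (2026b), and Principi (2026). In stochastic choice, perturbed utility is studied by Hofbauer and Sandholm (2002) and Fudenberg, Iijima, and Strzalecki (2015). There the decision maker randomizes over finitely many alternatives, which is one reason to want a theorem for finite prize sets.

For rank-dependent utility, the passage from rich prizes to arbitrary prizes was made by Nakamura (1995) and Abdellaoui (2002). Additive measurement with discrete factors is delicate in general. Gonzales (2000) shows that, with only one solvable factor, cancellation axioms of every order may be needed. Our balanced cancellation axiom is of the type studied by Scott (1964). Here a bounded order suffices, and mixture continuity is the only Archimedean condition.

Measurement by counting small steps goes back to H\"older (1901); see Krantz et al.\ (1971). Our limit of ratios of counts follows the construction of Haar measure in Weil (1940). Infinite values at extreme alternatives are known from Wakker (1993). The derivation of power weights from invariance to scaling probabilities, which is one step in our proof of Theorem~\ref{t:down}, is also familiar (Diecidue, Schmidt, and Zank, 2009; Mononen, 2026b).

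\section{Setting}\label{s:set}

Let $X$ be a nonempty set of prizes and $\Delta(X)$ the set of finitely supported lotteries on it. The primitive is a relation $\succsim$ on $\Delta(X)$. The degenerate lottery $\delta_x$ pays $x$ for sure. A lottery $P$ \emph{avoids} $x$ if $P(x)=0$. For $u:X\to\R$ we write $u\cdot P=\sum_xP(x)u(x)$, also when $P$ is a signed measure.

The \emph{tree} of a lottery is the multiset of its positive probabilities. A function $f:\Delta(X)\to[-\infty,\infty]$ is \emph{linearly continuous} if $\alpha\mapsto f(\alpha P+(1-\alpha)Q)$ is continuous on $[0,1]$ for all $P,Q$.

\begin{definition}
A \emph{perturbation function} is a map $c:\Delta(X)\to\R$ that depends only on the tree and is zero on degenerate lotteries. A \emph{perturbed expected utility representation} is a pair $(u,c)$, with $c$ a perturbation function, such that $P\mapsto u\cdot P-c(P)$ represents $\succsim$.
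\end{definition}

When $X\subseteq\R$, \emph{prize continuity} means that weak preference to or over a fixed lottery is preserved when the prizes of a lottery converge and its tree stays the same, including in the limit. None of our theorems assumes it.

\section{Branch Cancellation Without Prize Continuity}\label{s:branch}

We begin with three axioms that make sense on any prize set.

\begin{axiom}[Weak Order]
The relation $\succsim$ is a complete preorder.
\end{axiom}

\begin{axiom}[Mixture Continuity]
Given $P,Q,R$, the weights $\alpha\in[0,1]$ with $\alpha P+(1-\alpha)Q\succsim R$ form a closed set, as do those with $R\succsim\alpha P+(1-\alpha)Q$.
\end{axiom}

\begin{axiom}[Branch Cancellation]
If $P$ and $Q$ avoid $x$ and $y$, and $p\in(0,1)$, then
\[p\delta_x+(1-p)P\succsim p\delta_x+(1-p)Q\iff p\delta_y+(1-p)P\succsim p\delta_y+(1-p)Q.\]
\end{axiom}

In place of monotonicity, we ask only that we never run out of pairs of prizes of which one is reliably better.

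\begin{axiom}[Responsiveness]
Outside every finite subset of $X$ there are prizes $a,b$ such that $p\delta_b+(1-p)P\succ p\delta_a+(1-p)P$ for all $p\in(0,1]$ and all $P$ avoiding $a$ and $b$.
\end{axiom}

Responsiveness requires $X$ to be infinite. It holds on every infinite subset of $\R$ if raising a single prize is an improvement.

\begin{definition}
A \emph{branch representation} $(V,v,c)$ consists of a linearly continuous $V:\Delta(X)\to[-\infty,\infty]$ representing $\succsim$, a function $v:[0,1)\times X\to\R$ that is continuous in its first argument with $v(0,\cdot)=0$, and a perturbation function $c$, such that
\begin{equation}\label{e:rep}
V(P)=\sum_xv(P(x),x)-c(P)
\end{equation}
for every nondegenerate $P$. It is \emph{regular} if each $v(\cdot,x)$ extends to a continuous real function on $[0,1]$, $c$ is linearly continuous, and \eqref{e:rep} holds for all $P$.
\end{definition}

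\begin{theorem}[Branch Representation]\label{t:branch}
Let $\succsim$ satisfy Axiom 4. Then it satisfies Axioms 1--3 iff it has a branch representation. The function $V$ is unique up to a positive affine transformation. If no degenerate lottery is a best or a worst lottery, the representation can be chosen regular.
\end{theorem}

Thus a cardinal scale emerges even when the prizes are discrete. Uniqueness of $V$ also determines the differences $v(p,x)-v(p,y)$ up to a common positive factor.

If $X$ is an open interval and $v(p,\cdot)$ is increasing, prize continuity has just one further consequence: $v(p,\cdot)$ is continuous. Indeed, the range of $V$ is an interval, so a jump would pass over the value of some lottery, and comparisons with that lottery would violate prize continuity.

\subsection{Within-Tree Dominance}

In the rest of this section, prizes are monetary.

\begin{axiom}[Within-Tree Dominance]
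Between two lotteries with the same tree, strict first-order stochastic dominance implies strict preference.
\end{axiom}

Write $u(x-)$ and $u(x+)$ for the one-sided limits of an increasing function $u$.

\begin{theorem}[Small Probabilities]\label{t:fosd}
Let $X$ be an open interval. Then $\succsim$ satisfies Axioms 1--3 and 5 iff it has a regular branch representation in which $u=2v(1/2,\cdot)$ is strictly increasing and
\begin{enumerate}
\item[(i)] for all $x\in X$ and $0\le q<p\le1/2$,
\[u(x-)\le\frac{v(p,x)-v(q,x)}{p-q}\le u(x+);\]
\item[(ii)] $v(p,\cdot)-v(1-p,\cdot)$ is strictly increasing for all $p\in(1/2,1]$.
\end{enumerate}
\end{theorem}

Wherever $u$ is continuous, (i) says that $v(p,x)=pu(x)$ for $p\le1/2$. This covers all but countably many prizes. Under prize continuity it covers all of them, and we recover Theorem 1 of Dong and Mononen (2026). At a jump, the marginal value of probability can vary, but only within the jump. Section~\ref{s:ex} shows that every countable set can be the exceptional set.

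\subsection{Common Downscaling}

\begin{axiom}[Restricted Common Downscaling]
Let $P$ and $Q$ have the same tree and avoid $x$. If $P\succsim Q$, then $\alpha P+(1-\alpha)\delta_x\succsim\alpha Q+(1-\alpha)\delta_x$ for all $\alpha\in(0,1)$.
\end{axiom}

With this axiom the prizes need not form an interval. For a utility function $u$, let $W=\sup u-\inf u$, which may be infinite.

\begin{theorem}[Downscaling]\label{t:down}
Let $X\subseteq\R$ be infinite. Then $\succsim$ satisfies Axioms 1--3, 5, and 6 iff there are a branch representation, with $V(\delta_x)$ strictly increasing in $x$, and a strictly increasing $u:X\to\R$ such that, for all $p\in(0,1)$ and $x>y$:
\begin{enumerate}
\item[(i)] if $p[u(x)-u(y)]\le(1-p)W$, then $v(p,x)-v(p,y)=p[u(x)-u(y)]$;
\item[(ii)] otherwise, $v(p,x)-v(p,y)>(1-p)[u(z)-u(z')]$ for all $z,z'\in X$.
\end{enumerate}
In this case, lotteries with the same tree are ranked by $u\cdot P$.
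\end{theorem}

An improvement on one branch is valued at its expected utility whenever the other branches can offset it. When they cannot, the axioms say only that it outweighs them. Large improvements can still be measured if they break into smaller ones, so what matters is the largest gap in utility.

For bounded $u$, let $G$ be the greatest length of an open subinterval of $[\inf u,\sup u]$ containing no value of $u$, with $G=0$ if there is none. Set
\[p^*=\frac{W}{W+G}\quad\text{if }W<\infty,\qquad p^*=1\quad\text{if }W=\infty.\]

\begin{corollary}[Sharp Threshold]\label{c:threshold}
In Theorem~\ref{t:down} one can take $v(p,x)=pu(x)$ for all $x$ and all $p\in[0,1)$ with $p\le p^*$. If $p^*=1$, then $\succsim$ has a perturbed expected utility representation with linearly continuous $c$.

Conversely, let $u$ be strictly increasing with $p^*<1$. Some preference satisfies the conditions of Theorem~\ref{t:down} with this $u$ and, for every $\bar p>p^*$, has no perturbed expected utility representation on the lotteries whose probabilities are at most $\bar p$.
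\end{corollary}

The five axioms therefore force perturbed expected utility exactly when $u$ is unbounded or its range has no gaps. A continuous utility on an interval is one such case.

\section{Perturbed Expected Utility}\label{s:peu}

In Theorem~\ref{t:down}, rankings within a tree already follow expected utility. To pass the threshold we must therefore restrict comparisons across trees. Branch cancellation concerns a common transfer of probability that empties one prize and fills a new one. We extend it to all transfers between two prizes that preserve the trees.

\begin{axiom}[Transfer Cancellation]
Let $d=t(\delta_y-\delta_x)$ with $t>0$ and $x\ne y$. If $P+d$ is a lottery with the tree of $P$, and $Q+d$ is a lottery with the tree of $Q$, then $P\succsim Q\iff P+d\succsim Q+d$.
\end{axiom}

The transfer preserves the tree of $P$ exactly when $t=P(x)-P(y)$, so that it exchanges the probabilities of $x$ and $y$. Branch cancellation is the case $P(y)=Q(y)=0$.

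\begin{theorem}[Perturbed EU on Infinite Sets]\label{t:transfer}
A relation $\succsim$ satisfies Axioms 1, 2, 4, and 7 iff it has a perturbed expected utility representation in which $c$ is linearly continuous and $u$ is nonconstant outside every finite set.
\end{theorem}

\subsection{General Prize Sets}

The supply of unused prizes is essential to the results so far.

\begin{proposition}\label{p:finite}
On every finite $X\subseteq\R$ with at least two elements, some preference satisfies Axioms 1--3 and 5--7 but has no perturbed expected utility representation.
\end{proposition}

To cover finite sets, we cancel several comparisons together. Two lists $P_1,\dots,P_k$ and $Q_1,\dots,Q_k$ are \emph{balanced} if $\sum_iP_i=\sum_iQ_i$ and each tree occurs equally often in the two lists. In total, balanced lists offer the same chances and the same complexity, so neither should beat the other.

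\begin{axiom}[Balanced Cancellation]
If two lists are balanced and $P_i\succsim Q_i$ for all $i$, then $P_i\sim Q_i$ for all $i$.
\end{axiom}

For weak orders, transfer cancellation follows from the case $k=2$.

\begin{theorem}[Perturbed EU on Arbitrary Sets]\label{t:all}
Let $X$ have at least three elements. Then $\succsim$ satisfies Axioms 1, 2, and 8 iff it is represented by a linearly continuous $V:\Delta(X)\to[-\infty,\infty]$ such that, for some $u:X\to\R$ and some perturbation function $c$,
\[V(P)=u\cdot P-c(P)\]
for every $P$, except possibly the uniform lottery on $X$ when $X$ is finite. It suffices to impose Axiom 8 for $k\le13$. If $u$ is nonconstant, $V$ is unique up to a positive affine transformation.
\end{theorem}

For infinite $X$ there is no exception, and the three axioms are equivalent to perturbed expected utility with a linearly continuous cost. For finite $X$, the uniform lottery is the only one that shares its tree with no other lottery. For this reason it alone can have an infinite value.

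\section{Examples}\label{s:ex}

\subsection{Discrete Prizes and Jumps in Utility}

Let $X=\{0,1,2,\dots\}$ and $u(x)=1-\beta^x$ with $\beta\in(0,1)$. Then $W=1$, $G=1-\beta$, and $p^*=1/(2-\beta)$. The threshold falls toward $1/2$ as risk aversion grows. For the unbounded utility $\log(1+x)$ on the same prizes, $p^*=1$.

For an aspiration level, let $X=(-1,1)$ and $u(x)=x+\lambda\mathbf 1\{x\ge0\}$ with $\lambda>0$. Then $p^*=(2+\lambda)/(2+2\lambda)<1$. So even on an interval, downscaling does not give perturbed expected utility once prize continuity is dropped.

Next let $N$ be any countable subset of an open interval $X$. Choose distinct, positive, summable numbers $j(x)$ for $x\in N$, and put $j=0$ elsewhere. Define
\[w(x)=x+\sum_{y<x}j(y),\qquad v(p,x)=pw(x)+\tfrac12p^2j(x),\qquad c=0.\]
Here $u(x-)=w(x)$ and $u(x+)=w(x)+j(x)$, and the conditions of Theorem~\ref{t:fosd} hold. The difference $v(\cdot,x)-v(\cdot,y)$ is nonlinear whenever $x\in N$ and $y\ne x$. Restricting the example to an infinite $N$ shows that, on a countable prize set, dominance alone forces no linearity.

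\subsection{The Remaining Assumptions}

Let $E(P)$ denote the mean of $P$. Responsiveness cannot be deleted from Theorem~\ref{t:branch} or~\ref{t:transfer}. On $X=\R$, the function $(\sum_xP(x)^2-\frac12)e^{E(P)}$ satisfies Axioms 1--3 and 7. Yet raising the prize on a branch of probability $1/10$ is good when the tree is $(9/10,1/10)$ and bad when it has ten equal branches.

Mixture continuity cannot be deleted either, even if prize continuity is assumed. On $X=(0,1)$, assign the value $1+E(P)$ to uniform lotteries on two prizes, $1+E(P)^2$ to uniform lotteries on three prizes, and $E(P)$ to all others. No transfer preserves both special trees, so Axioms 1 and 3--7 hold. Rankings within trees would force the utility in a perturbed expected utility representation to be affine (see fact (a) in Appendix~\ref{a:all}). Indifference between the special trees would then fix $E(P)-E(Q)$, whereas it holds exactly when $E(P)=E(Q)^2$.

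Infinite values do occur. For Theorem~\ref{t:branch}, take $X=\{0,-1,-2,\dots\}$ and $V(P)=E(P)+P(0)/(1-P(0))$. For Theorem~\ref{t:all}, take $X$ finite, $u$ nonconstant, and $V(P)=u\cdot P+\log\|P-\bar P\|_2$, with $\bar P$ uniform. By uniqueness, no representation of the stated form avoids them.

\section{Conclusion}\label{s:con}

Continuity in probabilities is enough to measure the cost of complexity. Branch cancellation separates that cost from the prizes without any continuity in prizes. Gaps in utility matter only for how far dominance and downscaling make values linear in probability, and stronger cancellation axioms remove that limit. We retain mixture continuity throughout, so discontinuous costs such as support size costs are not covered. We also leave open the case of two prizes in Theorem~\ref{t:all}, and we do not claim that the bound of thirteen is the least possible.

\section*{References}
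\begingroup\small\parindent=0pt\parskip=3pt

Abdellaoui, M. (2002). A genuine rank-dependent generalization of the von Neumann--Morgenstern expected utility theorem. \emph{Econometrica} 70, 717--736.

Diecidue, E., U. Schmidt, and H. Zank (2009). Parametric weighting functions. \emph{Journal of Economic Theory} 144, 1102--1118.

Diecidue, E. and J. van de Ven (2008). Aspiration level, probability of success and failure, and expected utility. \emph{International Economic Review} 49, 683--700.

Dong, X. and L. Mononen (2026). Decomposing the cost of complexity under risk. arXiv:2611.09381.

Fudenberg, D., R. Iijima, and T. Strzalecki (2015). Stochastic choice and revealed perturbed utility. \emph{Econometrica} 83, 2371--2409.

Gonzales, C. (2000). Two factor additive conjoint measurement with one solvable component. \emph{Journal of Mathematical Psychology} 44, 285--309.

Herstein, I. N. and J. Milnor (1953). An axiomatic approach to measurable utility. \emph{Econometrica} 21, 291--297.

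Hofbauer, J. and W. H. Sandholm (2002). On the global convergence of stochastic fictitious play. \emph{Econometrica} 70, 2265--2294.

H\"older, O. (1901). Die Axiome der Quantit\"at und die Lehre vom Mass. \emph{Berichte der K\"oniglich S\"achsischen Gesellschaft der Wissenschaften zu Leipzig} 53, 1--64.

Kahneman, D. and A. Tversky (1979). Prospect theory: An analysis of decision under risk. \emph{Econometrica} 47, 263--291.

Krantz, D., R. D. Luce, P. Suppes, and A. Tversky (1971). \emph{Foundations of Measurement}, Vol.~I. Academic Press.

Mononen, L. (2026a). An axiomatization of separable prospect theory. \emph{Journal of Risk and Uncertainty}, 251--275.

Mononen, L. (2026b). On preference for simplicity and probability weighting. \emph{Journal of Economic Theory}, 106225.

Nakamura, Y. (1995). Rank dependent utility for arbitrary consequence spaces. \emph{Mathematical Social Sciences} 29, 103--129.

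Principi, G. (2026). A distance-based theory of lottery complexity. arXiv:2608.14464.

Puri, I. (2025). Simplicity and risk. \emph{Journal of Finance} 80, 1029--1080.

Scott, D. (1964). Measurement structures and linear inequalities. \emph{Journal of Mathematical Psychology} 1, 233--247.

Wakker, P. (1993). Additive representations on rank-ordered sets II: The topological approach. \emph{Journal of Mathematical Economics} 22, 1--26.

Weil, A. (1940). \emph{L'int\'egration dans les groupes topologiques et ses applications}. Hermann.

\endgroup

\newpage
\appendix
\numberwithin{equation}{section}
\begin{center}\Large\bfseries Appendix\end{center}

A preference with a linearly continuous representation satisfies Axioms 1 and 2. Conversely, assume these two axioms. Let $L$ be the ordered set of indifference classes, which we call \emph{levels}, and let $\pi(P)$ be the level of $P$. Give $L$ the order topology. Axiom 2 says that $\pi$ is continuous on every segment. Hence strict preferences survive small movements along segments, and the levels of any polygonally connected set of lotteries form an interval. In particular $L$ is connected. It is therefore densely ordered, its nonempty bounded sets have suprema, and its closed bounded intervals are compact.

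For an interval $D\subseteq L$, let $D^\circ$ be $D$ without its least and greatest elements, if it has any. When we compare two measures of equal mass less than one, the missing mass is placed on a new prize common to both.

\section{Proof of Theorem~\ref{t:branch}}

Assume Axioms 1--4. For $p\in(0,1)$ and $x\ne y$, define the \emph{replacement map}
\[T_p^{xy}:\ \pi\big(p\delta_x+(1-p)R\big)\longmapsto\pi\big(p\delta_y+(1-p)R\big),\qquad R\text{ avoiding }x,y.\]
By Axiom 3, $T=T_p^{xy}$ is well defined and strictly increasing. Its domain $D(T)$ and its range are intervals, so it is a homeomorphism between them. By Axiom 4, $D(T)$ has more than one point. A replacement map $S$ is a \emph{step} if $S\ell>\ell$ for all $\ell\in D(S)$.

\begin{lemma}\label{l:steps}
Any finite list of requirements of the following two kinds is met by some step $S$.
\begin{enumerate}
\item[(R1)] For given $s<t$ in $L^\circ$: $[s,t]\subseteq D(S)^\circ$ and $Ss<t$.
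\item[(R2)] For a given replacement map $T$ and given $s<t$ in $D(T)^\circ$: $ST\ell$ and $TS\ell$ are defined and equal for all $\ell\in[s,t]$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each requirement (R1), choose lotteries with
\[\pi(P^-)<s<\pi(Q)<t<\pi(P^+).\]
For each requirement (R2), with $T=T_p^{xy}$, choose $R^\pm$ avoiding $x,y$ such that
\[\pi\big(p\delta_x+(1-p)R^-\big)<s<t<\pi\big(p\delta_x+(1-p)R^+\big).\]
The maps $T$ and these lotteries involve finitely many prizes. Take $a,b$ outside this set as in Axiom 4. Then $S=T_\eps^{ab}$ is a step, and we show that it works for small $\eps$.

The first inequalities persist when $P^\pm$ and $Q$ are mixed with weight $\eps$ on $\delta_a$ or on $\delta_b$. Hence $[s,t]\subseteq D(S)^\circ$ and
\[Ss<S\pi\big(\eps\delta_a+(1-\eps)Q\big)=\pi\big(\eps\delta_b+(1-\eps)Q\big)<t.\]
The second inequalities persist when $(1-p)R^\pm$ is replaced by $\eps\delta_a+(1-p-\eps)R^\pm$. So each $\ell\in[s,t]$ is the level of $p\delta_x+\eps\delta_a+(1-p-\eps)R$ for some mixture $R$ of $R^-$ and $R^+$. Both $ST$ and $TS$ send it to the level of $p\delta_y+\eps\delta_b+(1-p-\eps)R$.
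\end{proof}

\begin{lemma}\label{l:scale}
There is a strictly increasing $\phi:L^\circ\to\R$ such that $\phi\circ T-\phi$ is constant on $D(T)^\circ$ for every replacement map $T$. It is continuous and unique up to a positive affine transformation.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:steps}, there is an ultrafilter $\mathcal U$ on the set of steps that contains, for each requirement, the set of steps meeting it. ``Almost all $S$'' refers to $\mathcal U$. In this proof, intervals are sets $[s,t]\subseteq L^\circ$ with $s<t$.

\step{Step 1: Counting.}
For a step $S$ and $[s,t]\subseteq D(S)$, let $N_S[s,t]$ be the least $n$ with $S^ns\ge t$. It is finite, since otherwise the iterates would converge to a fixed point of $S$. Monotonicity of $S$ gives, for $r<s<t$,
\begin{equation}\label{e:add}
N_S[r,s]+N_S[s,t]-1\le N_S[r,t]\le N_S[r,s]+N_S[s,t].
\end{equation}
In particular $N_S$ is monotone under inclusion. Subdividing $[s,t]$ into $k$ intervals and applying (R1) to each shows that $N_S[s,t]>k$ for almost all $S$. Thus
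\begin{equation}\label{e:inf}
\lim_{\mathcal U}N_S[s,t]=\infty.
\end{equation}
If $[s,t]\subseteq D(T)^\circ$, then by (R2) $T$ carries the iterates of $s$ to those of $Ts$. Hence
\begin{equation}\label{e:inv}
N_S[Ts,Tt]=N_S[s,t]\quad\text{for almost all }S.
\end{equation}

\step{Step 2: Counts are comparable.}
Let $J\subseteq K=[s,t]$ be intervals and let $k\ge2$. Fix a step $U$ with $K\subseteq D(U)^\circ$ and $N_U(J)>k$. Put $M=N_U(K)>k$ and $z_i=U^is$ for $0\le i\le M$. The $M$ cells $[z_{i-1},z_i]$ cover $K$. All but the last lie in $K$, and $U$ maps each of those onto the next.

One cell lies in $J=[j,j']$. Indeed, if $z_i$ is the first grid point with $z_i\ge j$, then $z_i\le Uj$, and so $z_{i+1}\le U^2j<j'$. By \eqref{e:inv} with $T=U$, all cells have the same count for almost all $S$. Therefore
\[N_S(J)\le N_S(K)\le M\,N_S(J)\quad\text{for almost all }S.\]

\step{Step 3: The scale.}
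Fix an interval $I_0$. Any two intervals lie in a common one, so Step 2 shows that
\[\mu(I)=\lim_{\mathcal U}\frac{N_S(I)}{N_S(I_0)}\]
is positive and finite for every interval $I$. By \eqref{e:add} and \eqref{e:inf}, $\mu$ is additive over adjacent intervals. Hence $\mu[s,t]=\phi(t)-\phi(s)$ for a strictly increasing $\phi$. By \eqref{e:inv}, $\phi\circ T-\phi$ is constant on $D(T)^\circ$.

The cells of Step 2 have equal measure, and at least $k$ of them lie in $K$. So $K$ is covered by consecutive cells of measure at most $\mu(K)/k$. As $k$ is arbitrary, $\phi$ has no jumps.

Let $\tilde\phi$ be another function as in the statement. Each step $S$ adds a constant $g_S>0$ to it, so $N_S[s,t]=\lceil(\tilde\phi(t)-\tilde\phi(s))/g_S\rceil$ for almost all $S$. By \eqref{e:inf}, $\lim_{\mathcal U}g_S=0$. Thus the increments of $\tilde\phi$ are proportional to $\mu$.
\end{proof}

\begin{lemma}\label{l:reg}
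Let $\succsim$ satisfy Axiom 4 and have a branch representation, and let $x^0\in X$. We may take $v(\cdot,x^0)=0$. With this normalization:
\begin{enumerate}
\item[(a)] if $V$ is real valued, subtracting a constant from $V$ makes the representation regular;
\item[(b)] if $v(p,x)=pu(x)$ for all $p<1$ and all $x$, then $\succsim$ has a perturbed expected utility representation with utility $u$ and linearly continuous $c$.
\end{enumerate}
\end{lemma}

\begin{proof}
Subtracting $v(p,x^0)$ from $v(p,x)$ changes the sum in \eqref{e:rep} by a function of the tree, which we absorb into $c$. Then, for $p<1$ and nondegenerate $Q$ avoiding $x,x^0$,
\begin{equation}\label{e:v}
V\big(p\delta_x+(1-p)Q\big)=V\big(p\delta_{x^0}+(1-p)Q\big)+v(p,x).
\end{equation}
For (a), arrange that $V(\delta_{x^0})=0$, adjusting $c$ on nondegenerate lotteries. By \eqref{e:v}, $v(p,x)\to V(\delta_x)$ as $p\to1$. With this value for $v(1,x)$, \eqref{e:rep} holds everywhere, and $c$ is a difference of linearly continuous real functions.

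For (b), letting $p\to1$ in \eqref{e:v} gives $V(\delta_x)=V(\delta_{x^0})+u(x)$. By Axiom 4, degenerate lotteries are not all indifferent, so these values are finite. Now apply (a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:branch}]
Assume Axioms 1--4. Extend $\phi$ by monotone limits to a continuous and strictly increasing map $L\to[-\infty,\infty]$. Then $V=\phi\circ\pi$ is linearly continuous and represents $\succsim$. By continuity, $\phi\circ T_p^{xy}=\phi+g_{xy}(p)$ on the whole domain of $T_p^{xy}$, for a real number $g_{xy}(p)$. Put $g_{xx}=0$.

Two nondegenerate lotteries with the same tree are joined by finitely many replacements, through a third lottery whose support is disjoint from theirs. An infinite value would thus be shared by all lotteries with that tree, contrary to Axiom 4. So $V$ is finite on nondegenerate lotteries. Using a lottery $R$ that avoids $x,y,z$ now gives $g_{xy}(p)+g_{yz}(p)=g_{xz}(p)$.

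Fix $x^0$, and set $v(p,x)=g_{x^0x}(p)$ and $v(0,x)=0$. Then \eqref{e:v} holds, so $v(\cdot,x)$ is continuous on $[0,1)$. For nondegenerate $P$, the number $c(P)=\sum_xv(P(x),x)-V(P)$ is unchanged by replacements and hence depends only on the tree. This gives a branch representation. If no degenerate lottery is best or worst, their levels lie in $L^\circ$, and Lemma~\ref{l:reg}(a) applies.

Conversely, in a branch representation, replacing $x$ by $y$ on a branch of probability $p$ adds $v(p,y)-v(p,x)$ to the value. This gives Axiom 3. With Lemma~\ref{l:scale} it also gives uniqueness on $L^\circ$. Uniqueness extends to the endpoints of $L$ because the range of $V$ is an interval.
\end{proof}

\section{Proof of Theorem~\ref{t:fosd}}

\step{The axioms imply the representation.}
Axiom 5 implies Axiom 4, and it implies that no degenerate lottery is best or worst. Take a regular branch representation. Each $v(p,\cdot)$ with $p>0$ is strictly increasing. Let $C$ be the set of prizes at which $v(r,\cdot)$ is continuous for every rational $r\in(0,1)$. Its complement is countable. By Lemma~\ref{l:reg}, assume $v(\cdot,x^0)=0$ for some $x^0\in C$.

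Let $x\in C\setminus\{x^0\}$, and let $r,s>0$ be rational with $r+s<1/2$. Choose distinct $x_1,x_2$ just above $x$ and distinct $y_1,y_2$ just below $x^0$. By Axiom 5,
\[r\delta_{x_1}+s\delta_{x_2}+(r+s)\delta_{x^0}\succ r\delta_{y_1}+s\delta_{y_2}+(r+s)\delta_x.\]
Letting $x_i\to x$ and $y_i\to x^0$ gives $v(r,x)+v(s,x)\ge v(r+s,x)$. Approaching from the opposite sides gives the reverse inequality. By continuity in probability, $v(p,x)=pu(x)$ for all $p\le1/2$ and $x\in C$.

Now let $x\in X$ and $0\le q<p\le1/2$. For $z\in C$ above $x$, Axiom 5 gives $p\delta_z+q\delta_x\succ q\delta_z+p\delta_x$. Hence $v(p,x)-v(q,x)<(p-q)u(z)$. Letting $z\downarrow x$ proves the upper bound in (i), and the lower bound is symmetric. For $p>1/2$ and $x>y$, we have $p\delta_x+(1-p)\delta_y\succ p\delta_y+(1-p)\delta_x$, which is (ii).

\step{The representation implies the axioms.}
Only Axiom 5 needs proof. Write $\Sigma(A)=\sum_xv(A(x),x)$. Let $A$ and $B$ be finitely supported measures of equal mass, with all atoms at most $1/2$, such that $A$ weakly dominates $B$. By (i),
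\[\Sigma(A)-\Sigma(B)=\sum_x\big(A(x)-B(x)\big)\tilde u(x)\]
for some numbers $\tilde u(x)\in[u(x-),u(x+)]$. Since $u(x+)<u(y-)$ when $x<y$, the function $\tilde u$ is strictly increasing. Hence $\Sigma(A)\ge\Sigma(B)$, strictly if $A\ne B$. This settles trees with no probability above $1/2$.

Let $P$ strictly dominate $Q$ on a tree with a probability $p>1/2$, carried by $x$ in $P$ and by $y$ in $Q$. Dominance forces $x\ge y$. Put $A=P-(2p-1)\delta_x$ and $B=Q-(2p-1)\delta_y$, whose atoms are at most $1-p$. On $[y,x)$, the distribution function of $A$ is at most $1-p$ and that of $B$ is at least $1-p$. Elsewhere their difference is the same as for $P$ and $Q$. So $A$ weakly dominates $B$. With $f=v(p,\cdot)-v(1-p,\cdot)$,
\[V(P)-V(Q)=\big[\Sigma(A)-\Sigma(B)\big]+\big[f(x)-f(y)\big].\]
Both brackets are nonnegative. The second is positive if $x>y$, and the first is positive if $x=y$.\qed

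\section{Proof of Theorem~\ref{t:down}}

Assume the axioms. Axiom 5 implies Axiom 4, so there is a branch representation, normalized by $v(\cdot,x^0)=0$. Axiom 6, applied in both directions, shows that for nondegenerate $P,Q$ with the same tree and $\alpha\in(0,1)$,
\begin{equation}\label{e:down}
\sum_xv(P(x),x)=\sum_xv(Q(x),x)\ \Longrightarrow\ \sum_xv(\alpha P(x),x)=\sum_xv(\alpha Q(x),x).
\end{equation}
Choose prizes $x_1<\dots<x_6$. Let $g_1,g_2,g_3$ be the differences $v(\cdot,b)-v(\cdot,a)$ for the disjoint pairs $(a,b)=(x_1,x_4),(x_2,x_3),(x_5,x_6)$. They are continuous, zero at $0$, and positive on $(0,1)$.

\step{Step 1: Power weights near zero.}
Let $\eta=\min_ig_i(1/3)$ and fix $\alpha$. Each $g_i$ takes every value $t\in[0,\eta]$ at some $p\le1/3$. Define $h(t)=g_i(\alpha p)$ for such a $p$. By \eqref{e:down}, if $g_i(p)=g_j(q)$ with $i\ne j$ and $p,q\le1/3$, then $g_i(\alpha p)=g_j(\alpha q)$. So $h(t)$ depends on neither $i$ nor $p$. Similarly, for $p,q,r\le1/3$, the equality $g_1(p)=g_2(q)+g_3(r)$ is preserved by scaling. Thus $h$ is additive and nonnegative on $[0,\eta]$, and so $h(t)=m(\alpha)t$ for a constant $m(\alpha)$.

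Choose $p_0\in(0,1/3]$ such that all $g_i\le\eta$ on $[0,p_0]$. There $g_i(\alpha p)=m(\alpha)g_i(p)$, so $m$ is positive, continuous, and multiplicative. Hence $g_i(p)=k_ip^\gamma$ on $[0,p_0]$, for some $k_i>0$ and $\gamma>0$.

\step{Step 2: The exponent is one.}
For small $r,s,\eps>0$, Axiom 5 gives
\[r\delta_{x_1}+(s+\eps)\delta_{x_2}+s\delta_{x_3}+(r+\eps)\delta_{x_4}\succ(r+\eps)\delta_{x_1}+s\delta_{x_2}+(s+\eps)\delta_{x_3}+r\delta_{x_4}.\]
That is, $g_1(r+\eps)-g_1(r)>g_2(s+\eps)-g_2(s)$. Dividing by $\eps$ and letting $\eps\to0$ gives $k_1r^{\gamma-1}\ge k_2s^{\gamma-1}$ for all small $r,s$. This forces $\gamma=1$.

\step{Step 3: Linearity up to $1/2$.}
Fix $x\ne x^0$ and put $f=v(\cdot,x)$. One of the three pairs, say pair $i$, is disjoint from $\{x,x^0\}$. Let $p\in[0,1/2)$ and let $q\ge0$ be near $p$. The value difference between $q\delta_x+p\delta_{x^0}$ and $p\delta_x+q\delta_{x^0}$ is $f(q)-f(p)$. It can be offset exactly by adding a branch of small probability $|f(q)-f(p)|/k_i$ to each side, carrying the two prizes of pair $i$. By \eqref{e:down},
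\[f(\alpha q)-f(\alpha p)=\alpha\big(f(q)-f(p)\big).\]
So $f(\alpha p)-\alpha f(p)$ is locally constant on $[0,1/2)$, and therefore zero. It follows that $v(p,x)=pu(x)$ for $p\le1/2$, where $u=2v(1/2,\cdot)$ is strictly increasing.

\step{Step 4: Rankings within a tree.}
Let $P,Q$ have the same tree. By Axiom 6 with $\alpha=1/2$, $Q\succsim P$ implies $u\cdot Q\ge u\cdot P$. Equivalently, $u\cdot P>u\cdot Q$ implies $P\succ Q$. If $u\cdot P=u\cdot Q$, take new prizes $a<b$. Then $(1-\eps)P+\eps\delta_b\succ(1-\eps)Q+\eps\delta_a$, and letting $\eps\to0$ gives $P\succsim Q$. By symmetry $P\sim Q$. Thus each tree is ranked by expected utility.

\step{Step 5: Large probabilities.}
Let $x>y$ and $p\in(0,1)$. For $z\ge x$, $z'\le y$, and $r\in[0,1-p]$, compare $p\delta_x+r\delta_{z'}$ with $p\delta_y+r\delta_z$. If $p>1/2$, Steps 3 and 4 show that
\[v(p,x)-v(p,y)-\xi\qquad\text{and}\qquad p[u(x)-u(y)]-\xi\]
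have the same sign, where $\xi=r[u(z)-u(z')]$. The possible values of $\xi$ include $[0,(1-p)W)$. This proves (i) when its hypothesis is strict, and the boundary case follows by increasing $p$ to the boundary. Taking $r=1-p$ proves (ii) for $z\ge x$ and $z'\le y$, and hence for all $z,z'$. For $p\le1/2$, case (i) always applies and Step 3 proves it.

\step{The converse.}
Assume the representation. Axioms 5 and 6 follow once each tree is ranked by $u\cdot P$. This is clear for degenerate lotteries. It is also clear for two lotteries whose prizes, on each branch, either coincide or fall under (i). Otherwise exactly one branch falls under (ii), and its probability $p$ exceeds $1/2$. The other branches contribute their expected utility difference. Its absolute value is at most $(1-p)[u(z)-u(z')]$, where $z$ and $z'$ are the best and worst prizes in the two lotteries. So both $V$ and expected utility strictly favor the lottery with the better prize on the large branch.\qed

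\section{Proofs of Theorem~\ref{t:transfer} and Corollary~\ref{c:threshold}}

\begin{lemma}\label{l:overlap}
Assume Axioms 1, 2, and 4. Fix $x\ne y$ and $t\in(0,1)$. For $0\le r<(1-t)/2$, let $\mathcal P_r$ be the set of lotteries with $P(x)=t+r$ and $P(y)=r$. For each $r$ and all $r'$ near $r$, some member of $\mathcal P_r$ is indifferent to some member of $\mathcal P_{r'}$.
\end{lemma}

\begin{proof}
Take $a,b\notin\{x,y\}$ as in Axiom 4. Let $P_r^a,P_r^b\in\mathcal P_r$ put the remaining mass on $a$ and $b$, respectively. Choose a level $\ell$ with $\pi(P_r^a)<\ell<\pi(P_r^b)$. These inequalities persist for $r'$ near $r$, so both convex sets contain a lottery at level $\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:transfer}]
Assume the axioms. Axiom 7 implies Axiom 3, so there is a branch representation. Fix $x\ne y$ and let $g=v(\cdot,y)-v(\cdot,x)$. The transfer $t(\delta_y-\delta_x)$ adds $g(t+r)-g(r)$ to the value of every member of $\mathcal P_r$. By Lemma~\ref{l:overlap} and Axiom 7, this amount is locally constant in $r$. Hence
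\[g(t+r)=g(t)+g(r)\qquad\text{whenever }t+2r<1.\]
By continuity, $g(r)=\kappa r$ near zero for some $\kappa$. The same equation then shows that $g(t)-\kappa t$ is locally constant on $(0,1)$, and so it vanishes. Lemma~\ref{l:reg}(b) gives the representation.

Conversely, a transfer $d$ that preserves both trees adds $u\cdot d$ to both values, which gives Axiom 7. Any $a,b$ with $u(a)<u(b)$ serve in Axiom 4.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:threshold}]
If $W=\infty$, condition (i) of Theorem~\ref{t:down} always applies. If $W<\infty$ and $0<p<p^*$, then $(1-p)W/p>G$. Any two prizes are then joined by a finite increasing sequence whose utility increments are at most $(1-p)W/p$. Summing (i) along it gives $v(p,x)-v(p,y)=p[u(x)-u(y)]$. Continuity covers $p=p^*<1$. Thus $v(p,x)-pu(x)$ does not depend on $x$ for $p\le p^*$, and it can be absorbed into $c$. If $p^*=1$, apply Lemma~\ref{l:reg}(b).

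Now suppose $p^*<1$. Let $H$ be the set of prizes whose utilities lie above a fixed gap of length $G$, and put
\[V(P)=u\cdot P+\sum_{z\in H}\big(P(z)-p^*\big)^+.\]
The added term affects a difference $v(p,x)-v(p,y)$ with $x>y$ only if $p>p^*$, $x\in H$, and $y\notin H$. In that case $p[u(x)-u(y)]\ge pG>(1-p)W$, and the term increases the difference. So the conditions of Theorem~\ref{t:down} hold.

Apply Lemma~\ref{l:overlap} with $x\notin H$, $y\in H$, and $t=p^*$. For small $r>0$ there are indifferent lotteries $P\in\mathcal P_0$ and $Q\in\mathcal P_r$. The transfer $d=t(\delta_y-\delta_x)$ adds $u\cdot d$ to $V(P)$ and $u\cdot d+r$ to $V(Q)$. It thus breaks an indifference that every perturbed expected utility representation would preserve. Since $p^*\ge1/2$, all probabilities involved are at most $p^*+r$.
\end{proof}

\section{Proof of Proposition~\ref{p:finite}}

Let $u:X\to[0,1]$ be strictly increasing and let $\bar P$ be uniform. Let $m(P)$ and $M(P)$ be the minimum and maximum of $|P(x)-P(y)|$ over $x\ne y$. Choose $P_1$ with $m(P_1)=2\eta>0$. Choose $\lambda\in(0,1)$ so small that $P_2=\lambda P_1+(1-\lambda)\bar P$ has $M(P_2)\le\eta/2$. The regions $A_1=\{m>\eta\}$ and $A_2=\{M<\eta\}$ are disjoint, and membership in each depends only on the tree. Define
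\[V_0(P)=u\cdot P+\frac4\eta\Big[\big(m(P)-\eta\big)^++\big(\eta-M(P)\big)^+\Big].\]
Then $V_0\le1$ outside $A_1\cup A_2$. On the tree of each $P_i$, $V_0$ is nonconstant and at least $2$. Choose an increasing homeomorphism $h$ of $\R$ that is the identity on $(-\infty,1]$ and maps the least and greatest values of $V_0$ on the tree of $P_1$ to those on the tree of $P_2$. Set $V=h\circ V_0$ on $A_1$ and $V=V_0$ elsewhere.

The function $V$ is continuous. It ranks a pair as $V_0$ does unless one lottery is in $A_1$ and the other is in $A_2$. Such a pair never satisfies $P(x)-P(y)=Q(x)-Q(y)$ for $x\ne y$, and it never shares a tree. Hence $V$ inherits Axioms 3 and 5--7 from $V_0$.

The best lotteries on the two trees are indifferent, and so are the worst. In a representation $(\tilde u,\tilde c)$, the spread of $\tilde u\cdot P$ would therefore be the same on both trees. But the second spread is $\lambda$ times the first. Both would be zero, contrary to $V$ being nonconstant on these trees.\qed

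\section{Proof of Theorem~\ref{t:all}}\label{a:all}

Suppose first that the representation exists. If $V$ is finite, balanced lists have the same total value, which gives Axiom 8. If the uniform lottery $\bar P$ has infinite value, it is the unique best or worst lottery. It occurs equally often in both lists, so $P_i\succsim Q_i$ for all $i$ forces it to be paired with itself. Delete these pairs and argue as before.

Now assume Axioms 1 and 2, and Axiom 8 for $k\le13$. A \emph{move} is a pair $(P,P')$ with the same tree, and its \emph{shift} is $P'-P$. A finitely supported signed measure of total mass zero is \emph{feasible} if it is the shift of a move. We use two facts.
\begin{enumerate}
\item[(a)] For finite $F\subseteq X$, every sufficiently small $d$ of mass zero on $F$ is feasible, by a move that is affine in $d$. Indeed, if $\rho$ cycles the elements of $F$, then $\rho-I$ is invertible on the measures of mass zero. Take $P=\bar P_F+(\rho-I)^{-1}d$ and $P'=\rho P$, where $\bar P_F$ is uniform on $F$.
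\item[(b)] If $d$ is feasible, so is $\lambda d$ for $\lambda\in[0,1]$, by a move that is affine in $\lambda$. To see this, mix both lotteries with the uniform lottery on the union of their supports.
\end{enumerate}

\step{Step 1: Each tree is ranked by expected utility.}
For a move with shift $d$, let $s(d)$ be $1$, $0$, or $-1$ according as $P'\succ P$, $P'\sim P$, or $P'\prec P$. By Axiom 8 with $k=2$, this depends only on $d$. Clearly $s(-d)=-s(d)$. By Axiom 8 with $k=3$, if $d,d',d+d'$ are feasible and $s(d),s(d')\ge0$, then $s(d+d')=\max\{s(d),s(d')\}$.

It follows that $s(rd)=s(d)$ for feasible $d$ and rational $r\in(0,1]$. So $\lambda\mapsto s(\lambda d)$ is constant on each class of rationally proportional numbers in $(0,1]$. These classes are dense. By (b) and Axiom 2, the sets where $s(\lambda d)=1$ and where $s(\lambda d)=-1$ are open. Hence $s(\lambda d)$ is constant on $(0,1]$.

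By (a), $s$ now extends to all finitely supported measures of mass zero so as to be invariant under positive scaling. The relation defined by $s(P-Q)\ge0$ is a weak order and satisfies independence. By (a) and Axiom 2 it is mixture continuous. Every such relation has an expected utility representation (Herstein and Milnor, 1953). So $s(d)$ is the sign of $u\cdot d$ for some $u:X\to\R$.

\step{Step 2: Constant utility.}
If $u$ is constant, the level of a lottery depends only on its tree. All levels are then attained on a countable set $X_0\subseteq X$. A lottery on $X_0$ lying strictly between two levels can be given rational probabilities by finitely many small movements along segments, while staying between those levels. So $L$ is connected and has a countable order-dense subset. By Cantor's characterization of the real line, it is order isomorphic to a real interval, possibly a point. Composing this isomorphism with $\pi$ and adding a constant gives the representation.

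From now on $u$ is nonconstant. In Steps 3--7 we assume that $X$ is finite, and $\sigma$ denotes a permutation of $X$.

\step{Step 3: Chains.}
A \emph{chain} from level $\ell$ to level $\ell'$ is a sequence of moves $(P_i,P_i')$, $i=1,\dots,n$, with $\pi(P_1)=\ell$, $P_i'\sim P_{i+1}$ for $i<n$, and $\pi(P_n')=\ell'$. Its shift $d$ is the sum of their shifts. Chains can be reversed and concatenated. We claim that, if $n\le12$ and $d$ is feasible,
\begin{equation}\label{e:chain}
u\cdot d\text{ is positive, zero, or negative according as }\ell'>\ell,\ \ell'=\ell,\text{ or }\ell'<\ell.
\end{equation}
Let $(R,R')$ be a move with shift $d$. Suppose $\ell'\ge\ell$ and $u\cdot d\le0$. The lists $P_1',\dots,P_n',R$ and $P_2,\dots,P_n,P_1,R'$ are balanced, and the first is weakly better term by term. Axiom 8 gives $\ell'=\ell$ and $u\cdot d=0$. The same argument applies with both inequalities reversed, and \eqref{e:chain} follows.

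\step{Step 4: Short chains from crossed levels.}
Since $|X|\ge3$, there are distinct $x,y,z$ with $u(y)\ne u(x)$ and $u(z)\ne u(x)$. For $t\in(-1,1)$, define the \emph{slices}
\[H_t=\{P:P(x)-P(y)=t\},\qquad H'_t=\{P:P(x)-P(z)=t\}.\]
A lottery in $H_t$ can be slid to nearby slices along a segment, by mixing it with $\delta_x$ or $\delta_y$. Call a level \emph{crossed} if some slice contains lotteries strictly above and strictly below it. We show that, from a crossed level $\ell$, every nearby $\ell'$ is reached by a chain of two moves whose shift tends to zero as $\ell'\to\ell$.

By symmetry, suppose that $H_t$ crosses $\ell$, and let $\sigma$ exchange $x$ and $y$. By Axiom 8 with $k=2$, the rule $T_r\pi(P)=\pi(\sigma P)$ for $P\in H_r$ defines an increasing homeomorphism from $\pi(H_r)$ to $\pi(H_{-r})$. Sliding shows that there are open intervals $I\ni t$ and $J\ni\ell$ with $J\subseteq\pi(H_r)^\circ$ for all $r\in I$.

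Fix $\ell'\in J$. The chain from $T_r\ell'$ through $\ell'$ to $T_{r'}\ell'$ has shift $(r'-r)(\delta_y-\delta_x)$. For $I$ small, \eqref{e:chain} therefore shows that $r\mapsto T_r\ell'$ is strictly monotone. It is also continuous. Indeed, given an open interval around $T_r\ell'$, choose $Q^\pm\in H_r$ with $\pi(Q^-)<\ell'<\pi(Q^+)$ and with both $\pi(\sigma Q^\pm)$ in that interval. These properties survive sliding to nearby slices.

For small $\eps>0$, the level $T_t\ell$ lies strictly between $T_{t-\eps}\ell$ and $T_{t+\eps}\ell$. For $\ell'$ near $\ell$, it thus lies strictly between $T_{t-\eps}\ell'$ and $T_{t+\eps}\ell'$. Hence $T_r\ell'=T_t\ell$ for some $r$ with $|r-t|<\eps$. The chain from $\ell$ through $T_t\ell$ to $\ell'$ has shift $(t-r)(\delta_y-\delta_x)$, as required.

\step{Step 5: The exceptional sets are countable.}
Let $\ell\in L^\circ$ be uncrossed. Consider the set of $t$ for which $H_t$ contains a lottery above $\ell$, and the set for which it contains one below $\ell$. They are disjoint. By Axiom 2 they are open and nonempty, so they cannot cover $(-1,1)$. Thus some slice $H_{t(\ell)}$ lies entirely at level $\ell$.

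For $r\in[0,1)$, the slice $H'_r$ contains $r\delta_x+(1-r)\delta_y$ and $\frac{1+r}2\delta_x+\frac{1-r}2\delta_z$. It therefore meets $H_t$ for all $t\in I_r=(2r-1,\frac{1+r}2)$. At most two uncrossed levels have $t(\ell)\in I_r$, since $H'_r$ would cross the middle one of any three. The intervals $I_r$ with rational $r$ cover $(-1,1)$. So only countably many levels are uncrossed.

Let $Z$ be the set of $P$ such that $\pi(\sigma P)$ is uncrossed for every $\sigma$. We claim that $Z$ is countable. Suppose $\sigma P\sim\sigma Q$ for every $\sigma$, and let $d=P-Q$ be small enough that all $\sigma d-d$ are feasible. Applying \eqref{e:chain} to the moves $(P,\sigma P)$ and $(\sigma Q,Q)$ shows that $u\cdot\sigma d$ does not depend on $\sigma$. Since $u$ is nonconstant, $d$ is constant, and so $d=0$. Lotteries with the same vector of levels $(\pi(\sigma P))_\sigma$ are thus uniformly separated, and there are finitely many of them. The claim follows.

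\step{Step 6: The scale.}
The simplex has dimension at least two, so $\Delta(X)\setminus Z$ is polygonally connected. Its levels form an interval $L^*$. Every lottery is a limit, along a segment, of lotteries outside $Z$. Hence $L^\circ\subseteq L^*$.

Each $\ell\in L^*$ has an interval neighborhood $J_\ell$, open in $L^*$, whose points $\ell'$ are reached from $\ell$ by chains of four moves with shifts $d_\ell(\ell')\to0=d_\ell(\ell)$ as $\ell'\to\ell$. We prove this for $\ell'>\ell$, the other side being symmetric. Take a polygonal path outside $Z$ from level $\ell$ to a higher level. Let $(P_r)_{0\le r\le1}$ be the part that starts at its last visit to level $\ell$. As $\ell'\downarrow\ell$, the first $r$ with $\pi(P_r)=\ell'$ tends to zero. Choose $\sigma$ with $\pi(\sigma P_0)$ crossed. Move from $P_0$ to $\sigma P_0$, use Step 4 to reach $\pi(\sigma P_r)$, and move from $\sigma P_r$ to $P_r$. The total shift tends to zero.

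Shrink the $J_\ell$ so that any signed sum of three of these shifts is feasible, and put $\phi_\ell=u\cdot d_\ell$. Applying \eqref{e:chain} to two such chains shows that $\phi_\ell$ is strictly increasing. Applying it to three, which have twelve moves in all, gives
\[\phi_\ell(\ell'')=\phi_\ell(\ell')+\phi_{\ell'}(\ell'')\qquad\text{for }\ell'\in J_\ell,\ \ell''\in J_\ell\cap J_{\ell'}.\]
So each $\phi_\ell$ is continuous, and any two differ by a constant on their common interval. Matching constants along finite covers of compact intervals gives a continuous, strictly increasing $\phi:L^*\to\R$ that differs from each $\phi_\ell$ by a constant. Extend it to $L$ by monotone limits and put $V=\phi\circ\pi$. This function is linearly continuous and represents $\succsim$.

\step{Step 7: The representation.}
For a transposition $\sigma$ and $P\notin Z$, let
\[e(P)=V(\sigma P)-V(P)-u\cdot(\sigma P-P).\]
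Let $Q$ be near $P$ on a segment outside $Z$. Move from $P$ to $\sigma P$, take a chain of Step 6 to $\pi(\sigma Q)$, move from $\sigma Q$ to $Q$, and return to $\pi(P)$ by a reversed chain of Step 6. This closed chain has ten moves and a small shift, so \eqref{e:chain} gives $e(Q)=e(P)$. Thus $e$ is constant outside $Z$. Since $e(\sigma P)=-e(P)$, it is zero. By linear continuity, and because transpositions generate all permutations,
\begin{equation}\label{e:move}
V(P')=V(P)+u\cdot(P'-P)\qquad\text{for every move }(P,P').
\end{equation}
A nonuniform lottery has two rearrangements with different expected utilities. By Step 1 they are not indifferent, so \eqref{e:move} makes its value finite. Add a constant so that $V(\delta_x)=u(x)$ for all $x$. Then $c(P)=u\cdot P-V(P)$ gives the representation, where $c(\bar P)$ is arbitrary if $V(\bar P)$ is infinite.

In any such representation, fact (a) determines $u$ up to a positive affine transformation. Given $u$, \eqref{e:move} and the chains of Step 6 determine $V$ up to a constant on $L^*$, and continuity does the rest. This proves uniqueness.

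\step{Step 8: Infinite prize sets.}
Fix three prizes on which $u$ is nonconstant. For each finite $F$ containing them, Steps 3--7 give a representation $V_F$ on $\Delta(F)$ that satisfies \eqref{e:move} and $V_F(\delta_x)=u(x)$. By uniqueness, $V_{F'}$ extends $V_F$ when $F\subseteq F'$. Together they define a linearly continuous representation $V$ on $\Delta(X)$ that satisfies \eqref{e:move} and inherits uniqueness. It is finite because every lottery is nonuniform on some such $F$. Hence $c(P)=u\cdot P-V(P)$ is a linearly continuous perturbation function.\qed

\end{document}
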